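\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\eps}{\epsilon}
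\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Volumes of quadratic differentials with even zeros]{Masur--Veech volumes of quadratic differentials with zeros of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Masur--Veech volume of any stratum of quadratic differentials with zeros of even order as a finite sum over trees and graphs with one cycle. The weights are built explicitly from Bernoulli and Euler numbers.

From this formula we derive the large genus asymptotics conjectured by Aggarwal, Delecroix, Goujard, Zograf, and Zorich, uniformly over all these strata and with relative error $O(1/g)$. To our knowledge, the conjecture was previously known only for the principal strata. Strata with singularities of odd order are not treated.
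\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Masur--Veech volumes of strata of Abelian differentials are well understood: they satisfy closed recursions, and their large genus behavior is known uniformly in the stratum. For quadratic differentials of positive genus progress has been made one family at a time. As far as we know, the conjectural large genus asymptotics has been established only for the principal strata, where all zeros are simple.

In this paper we treat at once all strata whose zeros have even order, from the minimal stratum $\cQ(4g-4)$ to $\cQ(2,\dots,2)$. A reader familiar with the subject can go directly to the following statements.
\begin{itemize}
\item Theorem~\ref{thm:closed} is a closed formula for the volumes of these strata.
\item Theorem~\ref{thm:asym} proves the conjecture of Aggarwal--Delecroix--Goujard--Zograf--Zorich for them, with a uniform error term.
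\item Proposition~\ref{prop:cumulants} is the technical core. It computes the first correction to all cumulants of the pillowcase measure on partitions.
\end{itemize}

\subsection{Masur--Veech volumes}
Let $d=(d_1,\dots,d_n)$ be positive even integers with sum $4g-4$. The stratum $\cQ(d)$ parametrizes pairs $(\Sigma,\alpha)$, where $\Sigma$ is a connected curve of genus $g$ and $\alpha$ is a quadratic differential with labeled zeros of orders $d_i$ that is not the square of an Abelian differential. We put
\[
\mu_i\coloneqq\frac{d_i}2+1\geq 2,\qquad M\coloneqq\mu_1+\dots+\mu_n=2g-2+n=\dim_\C\cQ(d).
\]

\subsubsection{Normalization}
A \emph{square-tiled surface} is glued from equal squares by translations and half-turns, with all zeros at vertices. Let $\ST(D)$ be the number of square-tiled surfaces in $\cQ(d)$ with at most $D$ squares, each weighted by $1/|\mathrm{Aut}|$. Following \cite{AEZ,Gou,DGZZ}, we set
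\begin{equation}\label{eq:vol}
\Vol\cQ(d)\coloneqq 2M\lim_{N\to\infty}\frac{\ST(2N)}{N^M}.
\end{equation}
We use the standard fact that $\ST(D)/D^{\dim}$ has a finite limit for every stratum of Abelian differentials and every stratum of quadratic differentials with at most simple poles, marked points being allowed \cite{EO01,EO06,AEZ}.

\subsubsection{The large genus conjecture}
The following prediction concerns arbitrary orders $d_i\geq-1$.

\begin{conjecture}[{\cite[Conjecture 1]{ADGZZ}}]
Uniformly over all strata of genus $g$ with at most $\log g$ poles,
\[
\Vol\cQ(d)=\frac4\pi\prod_{i=1}^n\frac{2^{d_i+2}}{d_i+2}\cdot(1+o(1)),\qquad g\to\infty.
\]
\end{conjecture}

Earlier results are reviewed in Section~\ref{sec:history}.

\subsection{Closed formulas for Hurwitz-type problems}
Our aim of a closed formula comes from the work of Bychkov, Dunin-Barkowski, Kazarian, and Shadrin on hypergeometric tau functions \cite{BDKS}. They avoid a case-by-case study by first deriving, in the Fock space, one closed formula for all connected correlators as a finite sum over graphs. The required properties are then read off from that formula.

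We also use one of their devices: products of shifted factors are written in terms of the even series
\[
\cS(u)\coloneqq\frac{e^{u/2}-e^{-u/2}}{u},
\]
so that all corrections come in powers of $\hbar^2$ (Lemma~\ref{lem:frob}). Another step resembles an argument of theirs: an extra insertion in a correlator is absorbed into a deformation of the initial data over the dual numbers, so that a formula already proved can be applied again (Lemma~\ref{lem:szego}). No theorem of \cite{BDKS} is needed below.

We work with the pillowcase covers of Eskin and Okounkov \cite{EO06}. The difficulty specific to even zeros is that the leading term of the count comes entirely from squares of Abelian differentials. The volume of $\cQ(d)$ appears only in the next term.

\subsection{Results of this paper}

\subsubsection{Closed formula}
For $j\in\Z$ let
\[
a_j\coloneqq[t^j]\frac{\pi/2}{\sin(\pi t/2)},\qquad b_j\coloneqq[t^j]\frac1{\cos(\pi t/2)}.
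\]
Thus $a_{-1}=1$, $a_0=0$, $a_1=\pi^2/24$, $b_0=1$, $b_2=\pi^2/8$. For a tuple $k=(k_1,\dots,k_m)$ of nonnegative integers and $I\subseteq[m]=\{1,\dots,m\}$, write $k_I=\sum_{i\in I}k_i$ and $|k|=k_{[m]}$. Define
\begin{align}
A(k)&\coloneqq|k|!\,a_{|k|-m+1},\label{eq:A}\\
B(k)&\coloneqq\frac14\sum_{\substack{u,v\geq0\\u+v=|k|-1}}u!\,v!\sum_{\substack{I\subseteq[m]\\k_I\leq u}}\Big(1-\frac{k_I}u\Big)\,b_{u-|I|}\,b_{v+1-m+|I|},\label{eq:B}
\end{align}
with the convention $0/0=0$.

\begin{definition}\label{def:diagram}
A \emph{diagram} $\Gamma$ has vertices $1,\dots,n$. The vertex $i$ carries $m_i\geq1$ ordered legs, labeled by nonnegative integers with sum $\mu_i+1-m_i$. The set of all legs is partitioned into \emph{blocks}, and the bipartite graph whose edges are the legs, joining vertices to blocks, must be connected. We put
\[
\wt(\Gamma)\coloneqq\prod_{i=1}^n\frac{(-\mu_i)^{m_i-1}}{m_i!}.
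\]
For a block $\beta$ we denote by $A(\beta)$ and $B(\beta)$ the values of $A$ and $B$ on its labels.
\end{definition}

There are finitely many diagrams. Let
\[
T_B\coloneqq\sum_{\Gamma\text{ a tree}}\wt(\Gamma)\sum_{\beta}B(\beta)\prod_{\beta'\neq\beta}A(\beta'),\qquad
T_1\coloneqq\sum_{\Gamma\text{ with one cycle}}\wt(\Gamma)\prod_\beta A(\beta),
\]
where ``one cycle'' means that the first Betti number equals $1$.

\begin{theorem}\label{thm:closed}
For all positive even $d_1,\dots,d_n$ with sum $4g-4$,
\[
\Vol\cQ(d)=\frac{2T_B+T_1}{(M-1)!}\,\prod_{i=1}^n\frac{2^{d_i+2}}{d_i+2}.
\]
\end{theorem}

\subsubsection{Large genus asymptotics}

\begin{theorem}\label{thm:asym}
There is an absolute constant $C$ such that, for all $g\geq2$ and all positive even $d_1,\dots,d_n$ with sum $4g-4$,
\[
\Vol\cQ(d)=\frac4\pi\prod_{i=1}^n\frac{2^{d_i+2}}{d_i+2}\cdot(1+\varepsilon(d)),\qquad|\varepsilon(d)|\leq\frac Cg.
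\]
\end{theorem}

Neither the number of zeros nor their orders are assumed to be bounded. Entries $d_i=0$ can be allowed as well: a surface with $D$ squares has $D+O(1)$ vertices, so by \eqref{eq:vol} a marked point multiplies the volume by $2$.

\begin{remark}
We do not prove the conjecture for strata with a pole or a zero of odd order. We also do not address the companion conjecture of \cite{ADGZZ} on Siegel--Veech constants.
\end{remark}

\subsection{Structure of the paper}
In Section~\ref{sec:cumulants} we compute the cumulants of the pillowcase measure. Section~\ref{sec:closed} converts them into volumes and proves Theorem~\ref{thm:closed}. Section~\ref{sec:asym} contains historical remarks and the proof of Theorem~\ref{thm:asym}. In Section~\ref{sec:examples} we specialize the formula to the minimal strata and compare it with known values.

\section{Cumulants of the pillowcase measure}\label{sec:cumulants}

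The goal of this section is to obtain the numbers $A(k)$ and $B(k)$ as the first two terms in the expansion of certain cumulants. Throughout, $q=e^{-\hbar}$, $\hbar\to0^+$, and $\nu(x)\coloneqq1/(1+e^x)$.

\subsection{Two measures and the main statement}
Let $f_\mu(\lambda)$ be the central character of a $\mu$-cycle in the representation $\lambda$ of the symmetric group. Let $f_{2,\dots,2}(\lambda)$ be that of a fixed-point-free involution, understood as $0$ for odd $|\lambda|$. The \emph{pillowcase weight} is
\[
w(\lambda)\coloneqq\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2f_{2,\dots,2}(\lambda)^4.
\]
We encode a pair $(\lambda,e)$, $e\in\Z$, by the set $\fS=\{\lambda_i-i+\frac12+e\}_{i\geq1}\subset\Z+\frac12$. We consider two probability measures on such pairs:
\begin{itemize}
\item the \emph{pillowcase measure}, proportional to $w(\lambda)q^{|\lambda|+e^2/2}$, with expectation $\E$ and cumulants $\kappa$;
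\item the \emph{torus measure}, proportional to $q^{2|\lambda|+e^2}$, with expectation $\E_T$ and cumulants $\kappa_T$.
\end{itemize}
Under both measures $\lambda$ and $e$ are independent. Under the torus measure the sites $\xi$ belong to $\fS$ independently, with probabilities $\nu(2\hbar\xi)$. For a polynomial $\varphi(x)$ let
\[
p(\varphi)\coloneqq\sum_{\xi\in\fS,\ \xi>0}\varphi(\hbar\xi)-\sum_{\xi\notin\fS,\ \xi<0}\varphi(\hbar\xi),\qquad P_j\coloneqq\hbar\,p(x^j).
\]

\begin{proposition}\label{prop:cumulants}
For every $k=(k_1,\dots,k_m)$,
\begin{align*}
\kappa(P_{k_1},\dots,P_{k_m})&=\hbar^{m-1}\big(A(k)+\hbar B(k)+O(\hbar^2)\big),\\
\kappa_T(P_{k_1},\dots,P_{k_m})&=\hbar^{m-1}2^{1-m}\big(A(k)+O(\hbar^2)\big).
\end{align*}
\end{proposition}

\subsubsection{Summary of the Fock space results}
We need two known facts.

First, Eskin and Okounkov \cite{EO06} proved that $\sum_\lambda w(\lambda)q^{|\lambda|}=\prod_{m\geq1}(1-q^{2m})^{-1/2}$ and that $w(\lambda)$ is a diagonal matrix element of a vertex operator. In terms of skew Schur functions,
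\[
w(\lambda)=\sum_{\lambda'}s_{\lambda/\lambda'}(\rho)\,s_{\lambda/\lambda'}(-\rho),
\]
where the specialization $\pm\rho$ sends the odd power sums to $\pm1$ and the even ones to $0$.

Second, let $\rho^\pm$ be specializations whose power sums $p_m(\rho^\pm)$ decay exponentially. Give $(\lambda,e)$ the weight $q^{e^2/2}\sum_{\lambda'}q^{|\lambda'|}s_{\lambda/\lambda'}(\rho^+)s_{\lambda/\lambda'}(\rho^-)$. Borodin \cite{Bor} proved (see also \cite{BB}) that $\fS$ is then a determinantal process with the kernel
\begin{equation}\label{eq:K}
\sK(\xi,\xi')=\sum_{\zeta\in\Z+\frac12}F_{\xi-\zeta}\,\nu(\hbar\zeta)\,\widetilde F_{\zeta-\xi'}.
\end{equation}
Here $F_j$ and $\widetilde F_j$ are the Fourier coefficients of $F$ and $1/F$, where
\[
\log F(\beta)=\sum_{m\geq1}\frac{p_m(\rho^+)e^{im\beta}-p_m(\rho^-)e^{-im\beta}}{m(1-q^m)}.
\]
The pillowcase measure is the case $p_m(\rho^\pm)=q^{m/2}p_m(\pm\rho)$, for which
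\begin{equation}\label{eq:F}
\log F(\beta)=\sum_{m\geq1\text{ odd}}\frac{\cos m\beta}{m\sinh(m\hbar/2)}.
\end{equation}

\subsubsection{Conventions}
Functions may take values in a finite-dimensional commutative local $\C$-algebra, such as $\C[\eps_1,\dots,\eps_m]/(\eps_1^2,\dots,\eps_m^2)$. All estimates are coefficientwise, and $O(\hbar^\infty)$ means $O(\hbar^N)$ for every $N$. A function $g(x)$ is identified with the diagonal matrix $g(\hbar\xi)$. The Hilbert transform is
\[
\cH g(x)\coloneqq\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(y)\,dy}{x-y}.
\]
We call a smooth function $\psi$ a \emph{phase} if $e^{\pm i\psi}$ and all their derivatives grow at most polynomially. To a phase we associate the generalized sine kernel
\[
\Pi_\psi(\xi,\xi')\coloneqq\frac{\sin(\Phi_\xi-\Phi_{\xi'})}{\pi(\xi-\xi')},\qquad\Phi_\xi\coloneqq\frac{\pi\xi}2+\psi(\hbar\xi).
\]
On the diagonal it is defined by continuity: $\Pi_\psi(\xi,\xi)=\frac12+\frac\hbar\pi\psi'(\hbar\xi)$.

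\subsection{The correlation kernel}
Put
\[
\nu_\pm(x)\coloneqq\frac1{1\mp ie^x},\qquad\theta_0(x)\coloneqq\arctan e^{-x},\qquad E(x)\coloneqq\left|\frac{\Gamma(\frac34+\frac{ix}{2\pi})}{\Gamma(\frac14+\frac{ix}{2\pi})}\right|.
\]
Note that $\nu_+-\nu_-=i/\cosh x$ and $\theta_0'=-1/(2\cosh x)$. The integral representation of the digamma function gives
\begin{equation}\label{eq:ell}
\ell\coloneqq\frac{E'}E=\frac12\int_0^\infty\frac{\sin\omega x}{\cosh(\pi\omega/2)}\,d\omega=-\cH\theta_0',\qquad\ell(x)=\frac1{2x}+O(|x|^{-3}).
\end{equation}
In particular, $\psi_0\coloneqq-i\log E$ is a phase.

\begin{lemma}\label{lem:kernel}
Let $x=\hbar\xi$ and $x'=\hbar\xi'$. For every $N$,
\[
\sK(\xi,\xi')=\nu_-(x)\delta_{\xi,\xi'}+\frac{i\,e^{-i\pi(\xi-\xi')/2}}{\sqrt{\cosh x\cosh x'}}\,\Pi_{\psi_0}(\xi,\xi')+O\Big(\frac{\hbar^N}{(1+|x|+|x'|)^N}\Big).
\]
\end{lemma}

\begin{proof}
We have $\nu(y)=\frac1{2i}\int e^{-iuy}\,du/\sinh\pi u$, where the contour is the real line indented below $u=0$. Substituting this into \eqref{eq:K} and putting $y=(x+x')/2$, we get
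\begin{gather*}
\sK(\xi,\xi')=\frac1{2\pi}\int_0^{2\pi}e^{-i(\xi-\xi')\beta}\sigma(\beta,y)\,d\beta,\\
\sigma(\beta,y)\coloneqq\frac1{2i}\int\frac{F(\beta+\hbar u/2)}{F(\beta-\hbar u/2)}\,\frac{e^{-iuy}\,du}{\sinh\pi u}.
\end{gather*}
Poisson summation applied to \eqref{eq:F} gives
\[
(\log F)''(\beta)=-\frac{\pi^2}{2\hbar^2}\sum_{j\in\Z}\frac{(-1)^j}{\cosh^2(\pi(\beta-\pi j)/\hbar)}.
\]
Since $F$ is even, for $|\beta|\leq3\pi/4$ we have $\log F=\mathrm{const}-\frac12\log\cosh(\pi\beta/\hbar)+O(\hbar^\infty)$, together with all derivatives. Moreover, $F(\beta+\pi)=1/F(\beta)$. Hence the ratio of the values of $F$ in $\sigma$ and its $u$-derivatives are $O(e^{2\pi|u|/3})$, and the range $|u|>\pi/(2\hbar)$ is negligible. For $|\beta|\leq\pi/2$ we obtain
\[
\sigma(\beta,y)\approx\sigma_0(\beta/\hbar,y),\qquad\sigma(\pi+\beta,y)\approx\sigma_0(-\beta/\hbar,y),
\]
where, with $\tau_\pm=\tau\pm u/2$,
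\[
\sigma_0(\tau,y)\coloneqq\frac1{2i}\int\sqrt{\frac{\cosh\pi\tau_-}{\cosh\pi\tau_+}}\;\frac{e^{-iuy}\,du}{\sinh\pi u}.
\]
The sign $\approx$ means that the difference and all its $\beta$-derivatives are $O(\hbar^N(1+|y|)^{-N})$ for every $N$. The decay in $y$ follows by integration by parts in $u$, because the difference of the integrands has no pole at $u=0$.

We have $\sigma_0(\pm\infty,y)=\nu(y\mp i\pi/2)=\nu_\pm(y)$ and
\begin{equation}\label{eq:dsigma}
\partial_\tau\sigma_0=\frac{i\pi}4\int_\R\frac{e^{-iuy}\,du}{\cosh^{3/2}(\pi\tau_+)\cosh^{1/2}(\pi\tau_-)}.
\end{equation}
So the limits $\nu_\pm$ are approached exponentially fast in $\tau$, with rapid decay in $y$. Put
\[
\chi(\beta)\coloneqq\sigma_0(\beta/\hbar,y)+\sigma_0((\pi-\beta)/\hbar,y)-\nu_+(y)-\nu_-(y).
\]
Then $\sigma\approx\nu_-(y)+\sum_j\chi(\beta+2\pi j)$ on the whole circle. Integrating the error by parts in $\beta$, we see that, up to the error stated in the lemma,
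\[
\sK(\xi,\xi')-\nu_-(x)\delta_{\xi,\xi'}=\frac1{2\pi}\int_\R e^{-i(\xi-\xi')\beta}\chi(\beta)\,d\beta.
\]

It remains to compute this integral, which we do for real $\xi\neq\xi'$ and extend by continuity. We use
\[
\int_\R\frac{e^{-ix\tau}\,d\tau}{\cosh^s\pi\tau}=\frac{2^{s-1}|\Gamma(\frac s2+\frac{ix}{2\pi})|^2}{\pi\Gamma(s)},\qquad
\big|\Gamma(\tfrac14+\tfrac{ix}{2\pi})\Gamma(\tfrac34+\tfrac{ix}{2\pi})\big|^2=\frac{2\pi^2}{\cosh x}.
\]
In the variables $\tau_\pm$ the Fourier transform of \eqref{eq:dsigma} factorizes:
\[
\int_\R e^{-i(x-x')\tau}\partial_\tau\sigma_0\,d\tau=\frac{i}{\sqrt{\cosh x\cosh x'}}\,\frac{E(x)}{E(x')}.
\]
One integration by parts now gives
\[
\frac1{2\pi}\int_\R e^{-i(\xi-\xi')\beta}\chi\,d\beta=\frac i{\sqrt{\cosh x\cosh x'}}\cdot\frac{\frac{E(x)}{E(x')}-e^{-i\pi(\xi-\xi')}\frac{E(x')}{E(x)}}{2\pi i(\xi-\xi')},
\]
which is the required expression.
\end{proof}

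\subsection{A Szeg\H o-type formula}
The next lemma is a perturbative version of the Szeg\H o--Kac formula. Related statements appear in \cite{Kac,Sos} for the ordinary sine kernel and in \cite{KKMST} for generalized ones. We prove the version that we need. Determinants are understood through $\log\det=\Tr\log$, which is a finite sum of absolutely convergent traces.

\begin{lemma}\label{lem:szego}
Let $\psi$ be a phase and $g$ a Schwartz function with nilpotent values. Then
\[
\log\det\big(1+(e^g-1)\Pi_\psi\big)=\frac12\sum_\xi g(\hbar\xi)+\frac1\pi\int g\psi'\,dx+\frac1{4\pi}\int g\,\cH g'\,dx+O(\hbar^\infty).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be a polynomially bounded kernel and $g_1,g_2,\dots$ Schwartz functions. Denote by $C_m(g_1,\dots,g_m;\Pi)$ the coefficient of $\eps_1\cdots\eps_m$ in $\log\det(1+f\Pi)$, where $f=\exp(\sum\eps_ig_i)-1$. If $\eps^2=0$, then
\[
\big(1+((1+f)e^{\eps g}-1)\Pi\big)(1-\eps g\Pi)=1+f\big(\Pi+\eps(g\Pi-\Pi g\Pi)\big).
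\]
Conjugating by $e^{\eps g/2}$, we obtain for $m\geq1$
\begin{equation}\label{eq:insert}
C_{m+1}(g_1,\dots,g_m,g;\Pi)=[\eps]\,C_m(g_1,\dots,g_m;\Pi+\eps\dot\Pi),\qquad\dot\Pi\coloneqq\frac{g\Pi+\Pi g}2-\Pi g\Pi.
\end{equation}

We claim that for $\Pi=\Pi_\psi$ this deformation is a change of the phase:
\begin{equation}\label{eq:absorb}
\Pi_\psi+\eps\dot\Pi=\Pi_{\psi+\eps\cH g/2}+O(\hbar^\infty).
\end{equation}
Here the error may grow polynomially in $x=\hbar\xi$ and $x'=\hbar\xi'$. To prove this, let $s(\zeta)=\Pi_\psi(\xi,\zeta)g(\hbar\zeta)\Pi_\psi(\zeta,\xi')$ for real $\xi,\xi',\zeta$. Then
\[
(\xi-\xi')s(\zeta)=\frac{g(\hbar\zeta)}{2\pi^2}\Big[\cos(\Phi_\xi+\Phi_{\xi'}-2\Phi_\zeta)-\cos(\Phi_\xi-\Phi_{\xi'})\Big]\Big(\frac1{\xi-\zeta}+\frac1{\zeta-\xi'}\Big).
\]
By Poisson summation, $\sum_{\zeta\in\Z+1/2}s(\zeta)=\sum_j(-1)^j\int s(\zeta)e^{2\pi ij\zeta}d\zeta$. For a Schwartz function $G$ and $|\omega|\geq\pi$, writing $G$ as a Fourier integral shows that
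\[
\mathrm{p.v.}\!\int\frac{e^{i\omega\zeta}G(\hbar\zeta)}{\zeta-\xi}\,d\zeta=i\pi\operatorname{sgn}(\omega)\,e^{i\omega\xi}G(\hbar\xi)+O\big((\hbar/|\omega|)^N\big).
\]
This holds uniformly in $\xi$ and can be differentiated in $\xi$. We apply it to $G=g$ and $G=ge^{\pm2i\psi}$.

For $j\neq0$ the frequencies $2\pi j$ and $2\pi j\pm\pi$ have the same sign. The main terms are therefore proportional to the values of the square bracket at $\zeta=\xi$ and $\zeta=\xi'$, which vanish. The term $j=0$ gives
\begin{align*}
(\xi-\xi')\sum_\zeta s(\zeta)={}&\frac{g(x)+g(x')}{2\pi}\sin(\Phi_\xi-\Phi_{\xi'})\\
&-\frac{\cH g(x)-\cH g(x')}{2\pi}\cos(\Phi_\xi-\Phi_{\xi'})+O(\hbar^\infty).
\end{align*}
This is \eqref{eq:absorb} for $\xi\neq\xi'$. Its derivative in $\xi'$ gives the case $\xi=\xi'$.

Now $C_1(g_1;\Pi_\psi)=\frac12\sum_\xi g_1(\hbar\xi)+\frac1\pi\int g_1\psi'+O(\hbar^\infty)$ for every phase $\psi$. By \eqref{eq:insert} and \eqref{eq:absorb}, $C_2=\frac1{2\pi}\int g_1\cH g_2'+O(\hbar^\infty)$. This main term does not depend on $\psi$, so the same step gives $C_m=O(\hbar^\infty)$ for all $m\geq3$, by induction. Finally, $\log\det(1+(e^g-1)\Pi_\psi)=\sum_mC_m(g,\dots,g;\Pi_\psi)/m!$.
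\end{proof}

\subsection{A closed formula for the correction}
For $f$ and $g'$ in the Schwartz class put $\langle f,g\rangle\coloneqq\frac1\pi\int f\,\cH g'\,dx$. This form is symmetric on Schwartz functions. Let $\varphi=\sum_{i=1}^m\eps_ix^{k_i}$ with $\eps_i^2=0$, and define
\begin{equation}\label{eq:cB}
\theta(x)\coloneqq\theta_0(x-\varphi(x)),\qquad\eta\coloneqq\theta-\theta_0,\qquad\cB[\varphi]\coloneqq-2\langle\eta,\theta_0\rangle-\langle\eta,\eta\rangle.
\end{equation}
The coefficient of $\prod_{i\in I}\eps_i$ in $\theta$ is $\theta_I\coloneqq x^{k_I}(-\partial_x)^{|I|}\theta_0$. In particular, $\eta$ is a Schwartz function. We write $I'=[m]\setminus I$.

\begin{lemma}\label{lem:B}
The coefficient of $\eps_1\cdots\eps_m$ in $\cB[\varphi]$ equals $B(k)$. Thus
\begin{equation}\label{eq:Bint}
B(k)=\frac2\pi\int\theta_{[m]}\,\ell\,dx-\sum_{\emptyset\neq I\subsetneq[m]}\langle\theta_I,\theta_{I'}\rangle.
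\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, the coefficient is the right hand side of \eqref{eq:Bint}. With $\hat f(\omega)=\int fe^{-i\omega x}dx$, Plancherel's formula turns it into
\[
-\frac1{\pi^2}\sum_{I\subseteq[m]}\int_0^\infty\omega\,\hat\theta_I(\omega)\hat\theta_{I'}(-\omega)\,d\omega.
\]
Put $t=-i\omega$, $c(t)=1/\cos(\pi t/2)$, and $f_I(t)=t^{|I|-1}c(t)$, $g_I(t)=(-t)^{|I|-1}c(t)$. Then $\hat\theta_I(\omega)=\frac\pi2\partial_t^{k_I}f_I$ and $\hat\theta_I(-\omega)=\frac\pi2(-\partial_t)^{k_I}g_I$. So the coefficient equals
\[
\frac14\sum_I\int_0^{-i\infty}t\,\partial_t^{k_I}f_I\cdot(-\partial_t)^{k_{I'}}g_{I'}\,dt.
\]
Let $K=|k|$. Integrate by parts $k_{I'}$ times in each summand. The remaining integrand is
\[
\sum_I\big(t\,\partial_t^Kf_I+k_{I'}\partial_t^{K-1}f_I\big)g_{I'},
\]
and we claim that it vanishes. Indeed, with $\gamma(t)=c(t)/t$,
\begin{align*}
\sum_If_I(t_1)g_{I'}(t)&=-(t_1-t)^m\gamma(t_1)\gamma(t),\\
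\sum_Ik_{I'}f_I(t_1)g_{I'}(t)&=Kt\,(t_1-t)^{m-1}\gamma(t_1)\gamma(t).
\end{align*}
Apply $t\partial_{t_1}^K$ to the first identity and $\partial_{t_1}^{K-1}$ to the second, and set $t_1=t$. The results are $\mp\frac{K!}{(K-m)!}\,t\gamma\gamma^{(K-m)}$, or both zero if $K<m$.

Only the boundary terms at $t=0$ remain:
\[
\frac14\sum_I\sum_{j=0}^{k_{I'}-1}\partial_t^j\big(t\,\partial_t^{k_I}f_I\big)\cdot(-\partial_t)^{k_{I'}-1-j}g_{I'}\Big|_{t=0}.
\]
Put $u=k_I+j$ and $v=K-1-u$. The first factor is $u!\,(1-k_I/u)\,b_{u-|I|}$ and the second is $v!\,b_{v+1-|I'|}$. This gives \eqref{eq:B}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cumulants}}
Take $\varphi$ as above. The determinantal property gives
\begin{align*}
\log\E\,e^{p(\varphi)}={}&\sum_\xi\Big[\log\big(1+(e^\varphi-1)\nu_-\big)-\varphi\,\m1_{\xi<0}\Big]\\
&+\log\det\Big(1+\frac{e^\varphi-1}{1+(e^\varphi-1)\nu_-}(\sK-\nu_-)\Big).
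\end{align*}
This is immediate if $\varphi$ is truncated to finitely many sites. The truncation is removed by dominated convergence, since $|\lambda|$ and $e$ have all moments and $\sK-\nu_-$ decays rapidly. A direct computation gives
\[
1+(e^\varphi-1)\nu_\pm=\frac{1\pm ie^{\varphi-x}}{1\pm ie^{-x}}=\Big(\frac{1+e^{2\varphi-2x}}{1+e^{-2x}}\Big)^{1/2}e^{\pm i\eta}.
\]
Use Lemma~\ref{lem:kernel}, conjugate by a diagonal matrix, and recall that $\nu_+-\nu_-=i/\cosh x$. Up to $O(\hbar^\infty)$, the determinant becomes $\det(1+(e^{2i\eta}-1)\Pi_{\psi_0})$. By Lemma~\ref{lem:szego} and the equality $\psi_0'=-i\ell$, its logarithm is $i\sum_\xi\eta+\cB[\varphi]+O(\hbar^\infty)$. Therefore
\[
\log\E\,e^{p(\varphi)}=\sum_\xi\Big[\frac12\log\frac{1+e^{2\varphi-2x}}{1+e^{-2x}}-\varphi\,1_{\xi<0}\Big]+\cB[\varphi]+O(\hbar^\infty).
\]
The sum over $\xi$ is exactly $\frac12\log\E_Te^{2p(\varphi)}$. By the midpoint rule, its coefficient of $\eps_1\cdots\eps_m$ is
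\[
\frac1\hbar\int x^{|k|}\Big[(-\partial_x)^{m-1}\nu(2x)-\delta_{m,1}1_{x<0}\Big]dx+O(\hbar).
\]
Since $\int e^{tx}\nu(2x)\,dx=(\pi/2)/\sin(\pi t/2)$ for $0<t<2$, the integral equals $A(k)$. Lemma~\ref{lem:B} completes the proof.\qed

\section{The closed formula for the volumes}\label{sec:closed}

The goal of this section is to prove Theorem~\ref{thm:closed}. We express the volume through cumulants of central characters and then expand these cumulants over diagrams.

\subsection{Pillowcase covers}
Let $\fP=(\C/\Z[i])/\pm$ be the pillowcase, and fix distinct points $z_1,\dots,z_n\in\fP$ different from its four corners. Consider connected covers of $\fP$ with profile $(2,\dots,2)$ over each corner, profile $(\mu_i,1,\dots,1)$ over $z_i$, and no other ramification. The pullback $\alpha$ of $dz^2$ has zeros of orders $d_i$ and no other singularities. Let $\Cov_D$ be the weighted number of such covers of degree $D$ for which $\alpha$ is not a square.

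\begin{lemma}\label{lem:covers}
We have $\sum_{D'\leq2D}\Cov_{D'}=2^n\ST(D)+O(D^{M-1})$.
\end{lemma}

\begin{proof}
The numbers $\Cov_D$ do not depend on the points $z_i$, so we place them in a small round disc around the corner $0$. For a cover $\Sigma$, let $Z$ be the set of zeros of $\alpha$. Let $\cU$ be the union of those components of the preimage of the disc that meet $Z$. Remove $\cU$ and fill each boundary circle with a flat cone with marked apex. The result $\Sigma'$ is a possibly disconnected surface tiled by unit squares, with the apices at vertices. The number of squares is half the degree of the cover.

Call the cover \emph{good} if each component of $\cU$ is a disc containing one zero. Then $\Sigma'\in\cQ(d)$. Conversely, a square-tiled surface in $\cQ(d)$ comes from $2^n$ good covers: in the flat coordinate near the $i$th zero, the branch point can be put at $z_i$ or at $-z_i$.

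It remains to bound the number of other covers. Let $L$ be the local system of $\sqrt\alpha$ on $\Sigma$. It is nontrivial, so $\dim H^1(\Sigma,Z;L)=M$. By excision, the dimensions of the strata of the components of $\Sigma'$ add up to $\dim H^1(\Sigma,\cU;L)$. Since $H^0(\cU,Z;L)=0$, the space $H^1(\Sigma,\cU;L)$ is the kernel of the restriction map $H^1(\Sigma,Z;L)\to H^1(\cU,Z;L)$.

The components of $\cU$ have convex boundary. Hence, if the cover is not good, $\cU$ contains a saddle connection. The class of $\sqrt\alpha$ has a nonzero period along it, so the kernel has dimension at most $M-1$. By the Riemann--Hurwitz formula, the degree of $\cU$ over the disc is bounded in terms of $d$. Thus only finitely many strata occur, and each $\Sigma'$ comes from boundedly many covers. The number of these covers of degree at most $2D$ is therefore $O(D^{M-1})$.
\end{proof}

By the Frobenius formula, $\kappa(f_{\mu_1},\dots,f_{\mu_n})$ is the generating function of all the connected covers above, counted with weight $q^{\deg}$ \cite{EO06}. Similarly, $\kappa_T(f_{\mu_1},\dots,f_{\mu_n})$ counts, with weight $q^{2\deg}$, the connected covers of the torus $\C/\Z[i]$ with one $\mu_i$-cycle over each of $n$ points \cite{EO01}.

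A cover for which $\alpha$ is a square factors through the torus in exactly two ways, and each $z_i$ has two preimages on the torus. So these covers contribute $2^{n-1}\kappa_T(f_{\mu_1},\dots,f_{\mu_n})$. Combining this with \eqref{eq:vol} and Lemma~\ref{lem:covers}, we obtain
\begin{equation}\label{eq:volcum}
\begin{split}
\lim_{\hbar\to0}\hbar^M\big(\kappa-2^{n-1}\kappa_T\big)(f_{\mu_1},\dots,f_{\mu_n})&=\lim_{\hbar\to0}\hbar^M\sum_D\Cov_Dq^D\\
&=\frac{2^{n-1}(M-1)!}{4^M}\Vol\cQ(d).
\end{split}
\end{equation}

\subsection{Central characters}

\begin{lemma}\label{lem:frob}
For $\mu\geq2$ and any $(\lambda,e)$,
\[
\hbar^{\mu+1}f_\mu(\lambda)=\frac1\mu\sum_{m\geq1}\frac{(-\mu)^{m-1}}{m!}\sum_{k_1+\dots+k_m=\mu+1-m}P_{k_1}\cdots P_{k_m}+\hbar^2R_\mu,
\]
where $R_\mu$ is a fixed polynomial in $\hbar^2,P_0,P_1,\dots$.
\end{lemma}

\begin{proof}
The classical formula of Frobenius \cite[I.7, Example 7]{Mac} can be written as
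\[
f_\mu(\lambda)=-\frac1{\mu^2}[x^{-1}]\prod_{j=1}^\mu\Big(x+j-\frac{\mu+1}2\Big)\prod_{\substack{\xi\in\fS\\\xi>0}}\frac{x-\xi-\mu/2}{x-\xi+\mu/2}\prod_{\substack{\xi\notin\fS\\\xi<0}}\frac{x-\xi+\mu/2}{x-\xi-\mu/2},
\]
with the expansion taken at $x=\infty$. It holds for every $e$, because translating $\fS$ only translates the argument of the product. Replacing $x$ by $x/\hbar$, we get
\[
\hbar^{\mu+1}f_\mu=-\frac1{\mu^2}[x^{-1}]\exp\Big(\mu\frac{\cS(\mu\hbar\partial_x)}{\cS(\hbar\partial_x)}\log x-\mu\,\cS(\mu\hbar\partial_x)\sum_{j\geq0}P_jx^{-j-1}\Big).
\]
The first operator in the exponent is that of \cite[Section 4.1]{BDKS}. The right hand side is a polynomial in $\hbar^2$ and the $P_j$, and its value at $\hbar=0$ is the stated sum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}
By the Leonov--Shiryaev formula \cite{LS}, a joint cumulant of $n$ products of random variables is a sum of products of cumulants. The sum runs over the partitions of the set of all factors that connect the $n$ products. For the main terms in Lemma~\ref{lem:frob}, these partitions are exactly the diagrams of Definition~\ref{def:diagram}.

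Let a diagram have $W$ blocks and first Betti number $b$, so that $\sum_im_i-W=n-1+b$. By Proposition~\ref{prop:cumulants}, its product of cumulants carries the factor $\hbar^{n-1+b}$. For the torus measure it carries in addition the factor $2^{1-n-b}$. By the same count, the terms involving $R_{\mu_i}$ contribute $O(\hbar^{n+1})$. Denote by $T_0$ the sum of $\wt(\Gamma)\prod_\beta A(\beta)$ over trees. Then
\begin{align*}
\mu_1\cdots\mu_n\,\hbar^{M+1}\kappa(f_{\mu_1},\dots,f_{\mu_n})&=T_0+\hbar(T_B+T_1)+O(\hbar^2),\\
\mu_1\cdots\mu_n\,\hbar^{M+1}2^{n-1}\kappa_T(f_{\mu_1},\dots,f_{\mu_n})&=T_0+\hbar\,T_1/2+O(\hbar^2).
\end{align*}
The terms $T_0$ cancel in \eqref{eq:volcum}. It remains to note that
\[
\frac{4^M}{2^n\mu_1\cdots\mu_n}=\prod_{i=1}^n\frac{2^{d_i+2}}{d_i+2}.
\]
This proves the theorem.\qed

\section{Large genus asymptotics}\label{sec:asym}

The goal of this section is to show that one diagram dominates the formula of Theorem~\ref{thm:closed}. Below, $C$ denotes absolute constants that may change from line to line. All $O$-terms are uniform.

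\subsection{Historical remarks}\label{sec:history}
For Abelian differentials the large genus asymptotics was conjectured by Eskin and Zorich. It was proved for the principal strata by Chen, M\"oller, and Zagier \cite{CMZ}, for the minimal strata by Sauvaget \cite{Sau}, and in general by Aggarwal \cite{Agg20}; another proof is given in \cite{CMSZ}. The expansion of leading cumulants over trees goes back to \cite{EO01}. The idea of isolating one dominant term by factorial inequalities is that of \cite{Agg20}.

For quadratic differentials the volumes in genus zero were found by Athreya, Eskin, and Zorich \cite{AEZ}. The quasimodularity theorem of \cite{EO06} gives an algorithm for any fixed stratum, which Goujard used to produce tables \cite{Gou}. Formulas for the principal strata were obtained in \cite{DGZZ,ABC,CMS}, and Aggarwal \cite{Agg21} proved the conjectured asymptotics for them. Duryev, Goujard, and Yakovlev \cite{DGY} gave a formula for strata with all singularities of odd order. We are not aware of an earlier closed formula or large genus theorem for the even strata.

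\subsection{Technical lemmata}
For odd $j\geq1$ we have $a_j=2^{-j}\sum_{l\geq1}(-1)^{l-1}l^{-j-1}$. Hence $0\leq a_j\leq2^{-j}$ for all $j$, and
\begin{equation}\label{eq:Abound}
0\leq A(k_1,\dots,k_m)\leq2^{m-|k|}\,|k|!\,.
\end{equation}
We also use the inequality
\begin{equation}\label{eq:binom}
\binom Ku\geq\binom K{2t}\geq\binom{\lfloor K/2\rfloor}t^2\qquad\text{for }2t\leq u\leq K-2t,
\end{equation}
which follows from Vandermonde's identity.

\begin{lemma}\label{lem:Basym}
Let $k_1,\dots,k_m\geq2$ and $K=|k|$. If $K-m$ is odd, then $B(k)=0$. If $K-m$ is even, then
\[
B(k)=\frac2\pi(K-1)!+O\big((K-2)!\big).
\]
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:B}. For the second one we may assume that $K\geq5$, and we use \eqref{eq:Bint}. For $I\neq\emptyset$ the function $\theta_I$ has the parity of $k_I+|I|+1$, and for $x>0$
\[
\theta_I(x)=x^{k_I}\sum_{j\geq1\text{ odd}}(-1)^{(j-1)/2}j^{|I|-1}e^{-jx}.
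\]
Note that $|I|\leq k_I/2$.

The function $\theta_{[m]}\ell$ is even, so we integrate it over $x>0$ term by term. By \eqref{eq:ell}, the term $j=1$ gives $\frac12(K-1)!+O((K-3)!)$. The other terms give at most $C(K-1)!\sum_{j\geq3}j^{-1-K/2}$. So the first summand of \eqref{eq:Bint} is $\frac2\pi(K-1)!+O((K-3)!)$.

Next, $|\hat\theta_I(\omega)|\leq2\,k_I!\sum_{j\geq1}j^{|I|-1}(j^2+\omega^2)^{-(k_I+1)/2}$. This implies
\[
|\hat\theta_I(\omega)|\leq C\,k_I!,\qquad\int_0^\infty\omega|\hat\theta_I(\omega)|\,d\omega\leq C\,\frac{k_I!}{k_I},
\]
the second bound being valid for $k_I\geq3$. Apply the second bound to whichever of $I,I'$ has the larger sum, and the first bound to the other set. We get $|\langle\theta_I,\theta_{I'}\rangle|\leq C\,k_I!\,k_{I'}!/K$.

Let $N=\lfloor K/2\rfloor\geq m$. By \eqref{eq:binom} with $t=\min(|I|,|I'|)$,
\[
\sum_{\emptyset\neq I\subsetneq[m]}\frac{k_I!\,k_{I'}!}{K!}\leq2\sum_{1\leq t\leq m/2}\binom mt\binom Nt^{-2}\leq2\sum_{1\leq t\leq N/2}\binom Nt^{-1}\leq\frac CK.
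\]
Thus the second summand of \eqref{eq:Bint} is $O((K-2)!)$.
\end{proof}

\begin{lemma}\label{lem:Bbound}
Let $k$ have exactly $z$ zero entries. If $|k|=0$, then $B(k)=0$. Otherwise $|B(k)|\leq C\,2^z(|k|-1)!$.
\end{lemma}

\begin{proof}
The first claim is clear from \eqref{eq:B}. By \eqref{eq:cB}, the first variation of $\cB$ is $\delta\cB=-\frac2\pi\int\delta\theta\cdot\cH\theta'\,dx$. The variations $\delta\varphi=\varphi'-1$ and $\delta\varphi=x(\varphi'-1)$ give $\delta\theta=\theta'$ and $\delta\theta=x\theta'$, respectively. We have
\[
\int\theta'\,\cH\theta'\,dx=0,\qquad\int x\theta'\,\cH\theta'\,dx=\frac1{2\pi}\Big(\int\theta'\,dx\Big)^2=\frac\pi8,
\]
and neither value depends on $\varphi$. Comparing coefficients, we obtain for nonempty $k$
\begin{equation}\label{eq:string}
B(0,k)=\sum_ik_i\,B(k_1,\dots,k_i-1,\dots,k_m),\qquad B(1,k)=|k|\,B(k).
\end{equation}

We argue by induction on the number of entries. The bound holds for $B(1)=1/4$ and, by Lemma~\ref{lem:Basym}, when all entries are at least $2$. If some entry equals $1$, we use the second identity, which preserves the bound. Otherwise there is a zero entry, no entry equals $1$, and the sum $K$ of the entries is at least $2$. The first identity then produces tuples with $z-1$ zeros. It gives the bound $K\cdot C\,2^{z-1}(K-2)!\leq C\,2^z(K-1)!$ with the same constant.
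\end{proof}

\subsection{Proof of Theorem~\ref{thm:asym}}
For a diagram put $r=\sum_i(m_i-1)$. The only diagram with $r=0$ has a single block, and it contributes $B(\mu_1,\dots,\mu_n)$ to $T_B$. Since $M-n=2g-2$ is even, Lemma~\ref{lem:Basym} shows that this contribution is $\frac2\pi(M-1)!+O((M-2)!)$. Since $M\geq2g-1$, Theorem~\ref{thm:asym} follows from Theorem~\ref{thm:closed} and the next two lemmata.

We call a vertex \emph{simple} if $m_i=1$; its only label is then $\mu_i\geq2$. There are at most $r$ other vertices, and they carry at most $2r$ legs. The sum of all labels is $M'\coloneqq M-r$.

\begin{lemma}\label{lem:trees}
The trees with $r\geq1$ contribute $O((M-2)!)$ to $T_B$.
\end{lemma}

\begin{proof}
Fix $r\geq1$. A tree has $r+1$ blocks. Give the color $0$ to the block that carries $B$. Give the colors $1,\dots,r$ to the other blocks in all $r!$ possible ways, and divide the sum by $r!$. The legs at each vertex then have distinct colors. Let $K_s$ be the sum of the labels of color $s$, and let $J=K_1+\dots+K_r=M'-K_0$.

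\emph{Step 1: only the terms with $1\leq J\leq M'-1$ contribute.} If $K_0=0$, the factor $B$ vanishes. Suppose that $J=0$, and take a block at maximal distance from the block $0$. Apart from the vertex leading to the block $0$, it can be adjacent only to simple vertices, and these have positive labels. So it consists of one leg with label $0$, and $A(0)=0$.

\emph{Step 2: the weight of one term.} For $\mu_i\geq2$ we have $2^{1-\mu_i}\leq2^{-\mu_i/2}$, and zero labels occur only at non-simple vertices. Hence, by \eqref{eq:Abound} and Lemma~\ref{lem:Bbound}, the product of the block weights is at most
\begin{equation}\label{eq:weight}
C\,4^r\,2^{-J/2}\,(M'-J-1)!\prod_{s=1}^rK_s!
\end{equation}
in absolute value.

\emph{Step 3: the sum over colors and labels.} Fix the numbers $m_i$. For each vertex $i$, fix also the sum $j_i$ of its labels of nonzero color, so that $J=\sum_ij_i$. We now drop all conditions on the coloring, except that the colors at each vertex are distinct. Encode a leg of color $s$ and label $k$ by $t_s^k$. Then the vertex $i$ gives a monomial in $t_0,\dots,t_r$ of degree $\mu_i+1-m_i$, and this monomial and the coloring determine the labels.

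If the degree is positive, the coloring must use the color of a fixed variable present in the monomial. This leaves at most $m_ir^{m_i-1}$ colorings. If the degree is zero, then $m_i\geq3$ and there are at most $(r+1)^{m_i}$ colorings. In both cases each monomial occurs at most $c_i\coloneqq m_i(r+1)^{3(m_i-1)/2}$ times. After setting $t_0=1$, the generating polynomial of the vertex is therefore bounded coefficientwise by $c_i(t_1+\dots+t_r)^{j_i}$.

The linear functional $\prod_st_s^{K_s}\mapsto\prod_sK_s!$ takes the value $J!\binom{J+r-1}{r-1}$ on $(t_1+\dots+t_r)^J$. So the sum of $\prod_{s\geq1}K_s!$ over all colors and labels is at most
\begin{equation}\label{eq:colors}
(r+1)^{3r/2}\,J!\binom{J+r}r\prod_im_i.
\end{equation}

\emph{Step 4: the sum over the numbers $j_i$.} For a simple vertex, $j_i\in\{0,\mu_i\}$. There are at most $\lfloor M'/2\rfloor$ simple vertices. At most $J/2$ of them have $j_i=\mu_i$, and at most $(M'-J)/2$ have $j_i=0$. Let $N_J$ be the number of choices of the $j_i$ at the simple vertices for a given $J$. Then $N_1,N_{M'-1}\leq1$, and in general \eqref{eq:binom} gives
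\[
N_J\leq(J+1)\binom{M'}J^{1/2}.
\]
The remaining $j_i$ can be chosen in at most $\binom{J+r}r$ ways. Since $\binom{J+r}r\leq10^r(10/9)^J$, we have
\[
2^{-J/2}\binom{J+r}r^2\leq100^r(7/8)^J.
\]
For $2\leq J\leq M'-2$, the inequalities $(J+1)(M'-J)\geq M'$ and $\binom{M'}J\geq\binom{M'}2$ give
\[
N_J\,J!\,(M'-J-1)!\leq\frac{(J+1)\,M'!}{(M'-J)\binom{M'}J^{1/2}}\leq C(J+1)^2(M'-2)!.
\]
Adding the terms $J=1$ and $J=M'-1$, we obtain
\[
\sum_{J=1}^{M'-1}(7/8)^JN_J\,J!\,(M'-J-1)!\leq C\,(M'-2)!.
\]

\emph{Step 5: the sum over the $m_i$ and $r$.} By the multinomial theorem, the sum of $|\wt(\Gamma)|\prod_im_i=\prod_i\mu_i^{m_i-1}/(m_i-1)!$ over all $(m_i)$ with a given $r$ is at most $M^r/r!$. Also $M^r(M-r-2)!\leq C^r(M-2)!$, because $N!/(N-r)!\geq(N/e)^r$ for $0\leq r\leq N$. The total contribution is therefore at most
\[
\sum_{r=1}^{M-2}\frac{C^r(r+1)^{3r/2}}{r!^2}\,M^r(M-r-2)!\leq(M-2)!\sum_{r\geq1}\frac{C^r(r+1)^{3r/2}}{r!^2},
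\]
and the last series converges.
\end{proof}

\begin{lemma}\label{lem:loops}
We have $T_1=O\big(M^2(7/8)^MM!\big)$.
\end{lemma}

\begin{proof}
A diagram with one cycle has $r$ blocks, where $1\leq r\leq M$. Color them by $1,\dots,r$. Now $J=M-r$, and the product of the block weights is at most $4^r2^{-J/2}\prod_sK_s!$, as in \eqref{eq:weight}.

The colors at each vertex are distinct, except possibly for one pair of legs at one vertex. There are at most $M$ choices of this vertex. Its monomial and its coloring leave at most $M+1$ choices of its labels. So the bound \eqref{eq:colors} holds with an extra factor $M(M+1)$. Summing over the $m_i$ as before and using $M^r(M-r)!\leq e^rM!$, we get
\[
|T_1|\leq M(M+1)\,(7/8)^MM!\sum_{r\geq1}\frac{C^r(r+1)^{3r/2}}{r!^2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:asym}.

\section{Examples}\label{sec:examples}

\subsection{The minimal strata}
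For $n=1$, all blocks of a tree are single legs, and a diagram with one cycle has exactly one block of two legs. Summing over the single legs that carry $A$ gives the following form of Theorem~\ref{thm:closed}.

\begin{corollary}
Let $\mu=2g-1$ and $\sum_{j\geq0}e_jz^j=\exp\big(-\mu\sum_{j\geq1}j!\,a_jz^{j+1}\big)$. Then
\[
\Vol\cQ(4g-4)=\frac{4^{\mu-1}}{\mu!}\Bigg(\sum_{j=1}^\mu e_{\mu-j}\sum_{u+v=j-1}u!\,v!\,b_ub_v-\mu\sum_{j=0}^{\mu-1}(j+1)!\,a_{j-1}e_{\mu-1-j}\Bigg).
\]
\end{corollary}

By Theorem~\ref{thm:asym}, this quantity equals $\frac{2^{4g-1}}{\pi(2g-1)}\big(1+O(1/g)\big)$.

\subsection{Small genus}
For $g=2$ the corollary gives $0$, in agreement with the fact that $\cQ(4)$ is empty. For $g=3$ and $g=4$ it gives
\[
\Vol\cQ(8)=\frac{10}{27}\pi^4,\qquad\Vol\cQ(12)=\frac{5614}{6075}\pi^6,
\]
in agreement with the values computed in \cite{Gou}.

For $d=(2,2)$ we find $T_B=7\pi^2/24$ and $T_1=-\pi^2/3$, so that $\Vol\cQ(2,2)=2\pi^2/3$. Our normalization includes here the weight $1/2$ of the hyperelliptic involution. This value can be checked directly. Every surface in $\cQ(2,2)$ is a double cover of a pillowcase, which gives $\Cov_{2m}=\frac12m^2\sum_{l\mid m}l$, and \eqref{eq:volcum} returns the same volume.

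\end{document}
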